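\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cR}{\mathcal R}
\newcommand{\eps}{\varepsilon}
\newcommand{\kb}[2]{|#1\rangle\langle #2|}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}

\begin{document}

\begin{center}
{\large\bf Attainable Polarizations and Efficiencies of the ``Photon Pistol''}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\begin{abstract}
Single-photon emission by a $\Lambda$-type atom with degenerate levels in a cavity with two polarization modes is optimized over all driving fields. Cavity decay, spontaneous emission and re-excitation are included. The set of attainable pairs of emission probability and polarization matrix is determined for arbitrary angular momenta. It depends neither on the angular momentum of the initial level nor on the initial state. The only exception concerns initial states of full rank on a driven transition $J\to J$ with integer $J$, where the set can be smaller. The greatest probability of a fully polarized photon is found in closed form for every ellipticity. For the transitions that cannot give such a photon, the greatest degree of polarization is found.
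\end{abstract}

\section{Introduction}

Quantum networks \cite{kimble} need sources that deliver one photon on demand in a prescribed polarization state. A standard source is a $\Lambda$-type atom in a cavity, operated by stimulated Raman adiabatic passage (STIRAP) \cite{hennrich,kuhn}. A laser couples the initial level $a$ to the excited level $c$, and the cavity couples $c$ to the final level $b$. Since these levels are degenerate, the photon is generally entangled with the atom \cite{wilk2} and is only partly polarized. One remedy is to select a non-degenerate subsystem by a magnetic field \cite{wilk1}. Another is to let the cavity geometry filter the polarization \cite{ernst}.

For degenerate levels with arbitrary angular momenta $J_a,J_b,J_c$, Reshetov \cite{resh} expressed the emission probability $w$ and the polarization matrix $\sigma$ through the initial state and the laser polarization. His treatment is adiabatic and lossless, and the laser polarization is constant. In his rubidium examples the degree of polarization reached $P=0.80$ at $w=1$, or $P=1$ at $w=0.25$. He obtained $w=P=1$ for $J_a=0$, $J_b=J_c=1$. The approach was later applied to photon storage \cite{popov}, and emission by an initially excited two-level atom was studied with relaxation in \cite{resh25}. These works calculate the outcome of a given protocol. The optimum over all protocols is known for non-degenerate levels and one mode. There Goto et al.\ \cite{goto}, extending earlier results such as \cite{gorshkov}, obtained the sharp bound
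\begin{equation}\label{goto}
w\le\frac{\eta}{1+\eps},\qquad \eps=\frac{1-r}{2C}.
\end{equation}
Here $\eta$ is the escape efficiency of the cavity, $C$ is the cooperativity, and $r$ is the branching ratio of spontaneous decay back to $a$.

The aim of this paper is to solve the optimization problem for degenerate levels, that is, to find all pairs $(w,\sigma)$ that any driving field can produce in the presence of losses. The answer is the set (\ref{region}), which reduces to (\ref{goto}) in the non-degenerate case.

Section 2 gives the model. In section 3 the bound is derived from the structure of the bright states, and in section 4 it is evaluated for fully polarized photons. Section 5 describes the transformations made by short laser pulses, which are used in section 6 to prove that the bound is attained. Section 7 gives simpler protocols for a prepared atom. In section 8 the results are applied to the $^{85}$Rb and $^{87}$Rb schemes of \cite{resh}.

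\section{Evolution equations}

Let $\cA,\cB,\cC$ be the state spaces of the three levels, and put $J=J_c$. Both transitions are dipole allowed. Their dimensionless dipole operators $\mathbf d_a:\cC\to\cA$ and $\mathbf d_b:\cC\to\cB$ are normalized by $\sum_i d_{ai}^\dagger d_{ai}=\sum_i d_{bi}^\dagger d_{bi}=1$, where $i=x,y,z$. The cavity axis is $Z$, and the two polarization modes have equal frequencies and decay rates.

For a transverse unit polarization vector $e$ put $d_e=e^*\cdot\mathbf d_b$, and let $e_\perp$ be the orthogonal polarization. Emission into the cavity is described by the operator $W:\cC\to\cB\otimes\mathbb C^2$,
\begin{equation}\label{W}
Wv=d_ev\otimes e+d_{e_\perp}v\otimes e_\perp,\qquad K=W^\dagger W=1-d_{bz}^\dagger d_{bz},
\end{equation}
which does not depend on the choice of $e$. The operator $K$ is diagonal in the Zeeman basis $|m\rangle$. For $J_b=J-1$, $J$, $J+1$ its eigenvalues are, respectively,
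\begin{equation}\label{Km}
K_m=\frac{J(J-1)+m^2}{J(2J-1)},\qquad 1-\frac{m^2}{J(J+1)},\qquad
\frac{(J+1)(J+2)+m^2}{(J+1)(2J+3)}.
\end{equation}

The laser enters through $u(t)=\boldsymbol\Omega(t)\cdot\mathbf d_a$. The complex vector $\boldsymbol\Omega(t)$ is any piecewise continuous function of finite duration, so the amplitude, frequency and polarization may all vary. In the rotating-wave approximation the amplitudes $\alpha\in\cA$, $c\in\cC$, $\beta\in\cB\otimes\mathbb C^2$ obey
\begin{equation}\label{amp}
\dot\alpha=iuc,\qquad
\dot c=-(\gamma+i\Delta)c+iu^\dagger\alpha+igW^\dagger\beta,\qquad
\dot\beta=-\kappa\beta+igWc .
\end{equation}
Here $g>0$ is the coupling constant, $\Delta$ is the detuning, and $2\kappa>0$ and $2\gamma\ge0$ are the decay rates of the photon and of the level $c$. Thus $C=g^2/2\kappa\gamma$ and
\[
\eps=(1-r)\gamma\kappa/g^2 .
\]

A fraction $r<1$ of the spontaneous decays returns the atom to $a$. Every other decay ends the process. If (\ref{amp}) is written as $\dot\psi=L\psi$, the density matrix $\rho$ and the accumulated $2\times2$ output matrix $S$ satisfy
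\begin{equation}\label{master}
\dot\rho=L\rho+\rho L^\dagger+2\gamma r\sum_i d_{ai}\rho_{cc}d_{ai}^\dagger,\qquad
\dot S=2\kappa\eta\,\tr_{\cB}\rho_{bb}.
\end{equation}
Initially $S=0$ and $\rho=\rho_0$ is a state on $\cA$. The output is
\[
S(\infty)=w\sigma,\qquad \tr\sigma=1,
\]
and the eigenvalues of $\sigma$ are $(1\pm P)/2$. We call a matrix \emph{attainable} from $\rho_0$ if it is a limit of outputs of driving fields.

The evolution of the pair $(\rho,S)$ is completely positive and does not increase $\tr\rho+\tr S$. It therefore does not increase distances in the trace norm.

\section{Bright states}

Treating the last term of the equation for $\rho$ as a source, we see that $\rho$ is a positive mixture of operators $\kb{\psi}{\psi}$. Each $\psi$ solves (\ref{amp}) and starts from a unit vector of $\cA$, either at $t=0$ or at the instant of a spontaneous return. We call these solutions passages, and denote the weighted sum over them by a bar. The population removed up to the time $T$ is
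\begin{equation}\label{mu}
\mu=1-\tr\rho(T)=2\kappa\,\overline{\int|\beta|^2dt}+2\gamma(1-r)\,\overline{\int|c|^2dt},
\end{equation}
where each integral runs from the start of the passage to $T$. Since $\mu\le1$, the total weight of the passages, $1+2\gamma r\int\tr\rho_{cc}\,dt$, is at most $1/(1-r)$.

By the last of equations (\ref{amp}), a passage populates only the bright states $\beta=Wx$, where $x\in\cC$ starts from zero and obeys
\begin{equation}\label{x}
\dot x=-\kappa x+igc .
\end{equation}
Hence for every driving field
\begin{equation}\label{SX}
S(T)=\eta\,\Phi(X),\qquad \Phi(X)=\tr_{\cB}WXW^\dagger,\qquad
X=2\kappa\,\overline{\int\kb{x}{x}\,dt}.
\end{equation}
Squaring (\ref{x}), as is done for a scalar amplitude in \cite{goto}, gives
\[
g^2\int|c|^2dt=\kappa^2\int|x|^2dt+\int|\dot x|^2dt+\kappa|x(T)|^2 .
\]
Substitution into (\ref{mu}) yields the exact balance
\begin{equation}\label{balance}
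\mu=\tr(K+\eps)X+\frac{2\eps}{\kappa}\,\overline{\int|\dot x|^2dt}+2\eps\,\overline{|x(T)|^2}.
\end{equation}
It follows that $S(T)$ belongs to the convex set
\begin{equation}\label{region}
\boxed{\ \cR=\bigl\{\eta\,\Phi(X):\ X\ge0,\ \ \tr(K+\eps)X\le1\bigr\}.\ }
\end{equation}
This set is compact, because $X$ may be compressed to the range of $K$ without changing $\Phi(X)$. So every attainable matrix lies in $\cR$.

The argument used only (\ref{mu}) and the equation for $\beta$. The bound therefore survives if any time-dependent Hamiltonian on $\cA\oplus\cC$ is added, such as a Zeeman splitting of $a$ and $c$. It also survives if $g$ is replaced by $g(t)$ with $|g(t)|\le g$.

For a unit vector $v\in\cC$ put $k_v=\langle v|K|v\rangle$. Diagonalizing $X$ shows that $\cR$ is the convex hull of zero and the matrices
\begin{equation}\label{Sv}
S_v=\frac{\eta\,\Phi(\kb vv)}{k_v+\eps},\qquad k_v>0 .
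\end{equation}
In particular, maximizing any linear figure of merit $\tr FS$ over $\cR$ reduces to the eigenvalue problem $W^\dagger(1\otimes F)Wv=\lambda(K+\eps)v$ of order $2J+1$.

\section{Dark states}

The photon is fully polarized along $e$ when $\langle e_\perp|\Phi(X)|e_\perp\rangle=0$. This means that $X$ is supported on
\[
D_e=\{v\in\cC:\ d_{e_\perp}v=0\},
\]
the space of excited states that are dark for the orthogonal mode. Since $w=\eta\tr KX$, the greatest $w$ with $w\kb ee\in\cR$ is
\begin{equation}\label{wmax}
w_{\max}=\frac{\eta\,k}{k+\eps},\qquad k=\max_{v\in D_e,\ |v|=1}k_v ,
\end{equation}
and it is zero if $D_e=\{0\}$.

Dark states in elliptically polarized light are known from the theory of coherent population trapping \cite{smirnov,taich}, including their description by spinors and Legendre functions. We recall them in order to calculate $k$ as a function of the axis ratio $\chi$ of the polarization ellipse. The value $\chi=0$ corresponds to linear and $\chi=1$ to circular polarization.

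We represent a spin $j$ by symmetric states of $2j$ spins $1/2$, or equivalently by binary forms of degree $2j$ \cite{majorana}. A dipole operator that raises $j$ by one is then proportional to $v\mapsto\mathrm{Sym}(v\otimes q)$, with a factor independent of the polarization. Here $q$ is the unit symmetric two-spin state that represents the polarization. This map is multiplication by a quadratic form, so it is injective.

\medskip
\emph{Transitions with $J_b=J-1$.} The operator $d_{e_\perp}^\dagger$ is injective, so $\dim D_e=2$. The operator $W$ regards the last two spins as the photon and keeps their components $\up\up$ and $\dn\dn$, which are the two circular polarizations. Exchanging $\up$ and $\dn$ if necessary, write
\[
e\propto\up\up+\tau\,\dn\dn,\qquad |\tau|=\frac{1-\chi}{1+\chi}.
\]
Consider the vectors
\begin{equation}\label{cat}
v_\pm^{(n)}=\tfrac12\left[(\up+\sqrt\tau\,\dn)^{\otimes n}\pm(\up-\sqrt\tau\,\dn)^{\otimes n}\right].
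\end{equation}
They satisfy
\[
|v_\pm^{(n)}|^2=\tfrac12(1+|\tau|)^n(1\pm\chi^n),\qquad
Wv_\pm^{(2J)}=v_\pm^{(2J-2)}\otimes(\up\up+\tau\,\dn\dn).
\]
For $\tau\ne0$ the two vectors $v_\pm^{(2J)}$ thus span $D_e$. They involve disjoint sets of Zeeman states, so they diagonalize the form $\langle v|K|v\rangle$ on $D_e$. Its normalized values are
\[
\frac{1+\chi^2}{2}\,\frac{1\pm\chi^{2J-2}}{1\pm\chi^{2J}},
\]
with $\chi^0=1$. The upper sign gives the larger one:
\begin{equation}\label{k1}
k=\frac{(1+\chi^2)(1+\chi^{2J-2})}{2(1+\chi^{2J})}.
\end{equation}
For $\tau=0$ the space $D_e$ is spanned by $|J\rangle$ and $|J-1\rangle$. The maximum $k=1$ is then reached only at $|J\rangle$, in agreement with (\ref{k1}).

\medskip
\emph{Transitions with $J_b=J$.} Here $\mathbf d_b=\mathbf J/\sqrt{J(J+1)}$. For circular polarization $D_e$ is spanned by one of the states $|\pm J\rangle$, and
\begin{equation}\label{k2}
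k=\frac1{J+1}\qquad(\chi=1).
\end{equation}
For $\chi<1$ a rotation about $Z$ makes $d_{e_\perp}$ proportional to
\[
J_x\cosh s+iJ_y\sinh s=e^{sJ_z}J_xe^{-sJ_z},\qquad \tanh|s|=\chi .
\]
If $J$ is half-integer, this operator is invertible and $D_e=\{0\}$.

If $J$ is an integer, $D_e$ is spanned by $e^{sJ_z}|0_x\rangle$, where $J_x|0_x\rangle=0$. Analytic continuation of the rotation matrix element gives
\[
f(y)=\langle0_x|e^{yJ_z}|0_x\rangle=\mathcal P_J(\cosh y),
\]
where $\mathcal P_J$ is the Legendre polynomial. The mean of $J_z^2$ in the dark state is $f''(2s)/f(2s)$. By Legendre's equation $f''=J(J+1)\mathcal P_J(z)-z\mathcal P_J'(z)$, with $z=\cosh y$. From (\ref{Km}) we obtain
\begin{equation}\label{k3}
k=\frac{z\,\mathcal P_J'(z)}{J(J+1)\,\mathcal P_J(z)},\qquad z=\frac{1+\chi^2}{1-\chi^2}.
\end{equation}

\medskip
\emph{Transitions with $J_b=J+1$.} Now $d_{e_\perp}$ is injective, so a fully polarized photon is impossible. A quantitative limit follows from Bombieri's inequality \cite{bombieri}: for unit $v$ and $q$,
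\begin{equation}\label{bomb}
\frac1{(J+1)(2J+1)}\le|\mathrm{Sym}(v\otimes q)|^2\le1 .
\end{equation}
Indeed, the middle term is the average of $\langle v\otimes q|\pi|v\otimes q\rangle$ over the permutations $\pi$ of $2J+2$ spins. A permutation that exchanges $n$ spins between the two groups contributes the trace of the product of the $n$-spin reduced density matrices of $v$ and $q$. This number lies in $[0,1]$. The permutations with $n=0$ contribute $1$ and form the fraction $1/\binom{2J+2}{2}$ of all.

By (\ref{bomb}) and linearity, the ratio of the eigenvalues of any non-zero $\Phi(X)$ is at most $(J+1)(2J+1)$. Therefore
\begin{equation}\label{Pmax}
P\le\frac{J(2J+3)}{J(2J+3)+2}.
\end{equation}
Equality holds for $X\propto\kb JJ$, since $q=\up\up$ and $q=\dn\dn$ then give the two ends of (\ref{bomb}).

\section{Laser pulses}

A pulse of fixed area and vanishing duration acts on $\cA\oplus\cC$ as $\exp i(u+u^\dagger)$, with $u=\boldsymbol\Omega\cdot\mathbf d_a$. Let $\mathfrak g$ be the Lie algebra generated by the operators $i(u+u^\dagger)$, and let $G$ be its group. Such algebras were examined for examples of degenerate transitions in \cite{schirmer}. We need them for all angular momenta.

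Let $\mathcal T$ be the space of operators $\cC\to\cA$ that lie in the complexification of $\mathfrak g$. It contains the components of $\mathbf d_a$ and is invariant under rotations. For $u\in\mathcal T$ we have $i(u+u^\dagger)\in\mathfrak g$ and $i[u,u^\dagger]\in\mathfrak g$. The space $\mathcal T$ is closed under the product
\begin{equation}\label{triple}
[[u_1,u_2^\dagger],u_3]=u_1u_2^\dagger u_3+u_3u_2^\dagger u_1 ,
\end{equation}
so together with $u$ it contains all $u(u^\dagger u)^n$.

First let $J_a=J+1$, and put $E_{m'm}=\kb{a,m'}{c,m}$. The circular components of $\mathbf d_a$ are proportional to
\[
u_\pm=\sum_m\sqrt{(J\pm m+1)(J\pm m+2)}\,E_{m\pm1,m},\qquad
u_0=\sum_m\sqrt{(J+1)^2-m^2}\,E_{mm}.
\]
The coefficients in each of $u_\pm$ are positive and distinct. Linear combinations of $u_\pm(u_\pm^\dagger u_\pm)^n$ therefore give every $E_{m\pm1,m}$. Next, (\ref{triple}) with $u_1=u_2=E_{J+1,J}$ and $u_3=u_0$ gives $E_{JJ}$.

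The transitions $E_{m\pm1,m}$ link the sublevels into two chains, and $E_{JJ}$ joins these chains. Matrix units on the edges of a connected graph, with their adjoints, generate all traceless matrices. The case $J_a=J-1$ follows by exchanging $\cA$ and $\cC$. Hence
\begin{equation}\label{su}
G=SU(\cA\oplus\cC)\qquad\text{if } J_a\ne J .
\end{equation}

Now let $J_a=J$, and identify $\cA$ with $\cC$ so that $\mathbf d_a\propto\mathbf J$. Let $\Theta$ be the time reversal, with $\Theta\mathbf J\Theta^{-1}=-\mathbf J$ and $\Theta^2=(-1)^{2J}$. The linear map $u\mapsto u^T=\Theta u^\dagger\Theta^{-1}$ multiplies a tensor operator of rank $n$ by $(-1)^n$. The space $\mathcal T$ contains the odd powers of $J_z$ and their rotations, hence all tensors of odd rank. So it contains every $u$ with $u^T=-u$, and in particular
\[
u_{\varphi\xi}=\kb\varphi\xi-\kb{\Theta\xi}{\Theta\varphi}.
\]

For half-integer $J$, the choice $\varphi=\Theta\xi$ shows that $u=\kb{\Theta\xi}{\xi}$ belongs to $\mathcal T$. For integer $J$, take $u=u_{\varphi\xi}$ with unit vectors $\varphi\perp\Theta\xi$. In both cases
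\[
[u,u^\dagger]=\Theta\Pi\Theta^{-1}\oplus(-\Pi).
\]
Here $\Pi$ is an arbitrary projector of rank one in the first case. In the second case it is an arbitrary projector of rank two, and $\dim\cC\ge3$. Such projectors span all Hermitian operators. Exponentiating, we find
\begin{equation}\label{block}
\Theta V\Theta^{-1}\oplus V\in G\qquad\text{for every unitary } V .
\end{equation}

We call the case of integer $J_a=J$ \emph{paired}, since an antisymmetric matrix $u$ has even rank. For a unit vector $v\in\cC$, let $\cA_v$ be the orthogonal complement of $\Theta v$ in the paired case, and let $\cA_v=\cA$ otherwise. In all cases the following properties hold.
\begin{enumerate}
\item[(i)] Every unitary on $\cA$ is the first block of a block-diagonal element of $G$.
\item[(ii)] $G$ contains an element $R=R_a\oplus(2\kb vv-1)$ with $R_a\cA_v=\cA_v$.
\item[(iii)] There are a unit vector $\alpha_v\in\cA_v$ and an element $iH\in\mathfrak g$ such that $H$ acts on $\cA_v\oplus\mathbb Cv$ as $\kb{\alpha_v}{v}+\kb{v}{\alpha_v}$.
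\item[(iv)] $d_{ai}v\in\cA_v$ for $i=x,y,z$.
\end{enumerate}

For $J_a\ne J$ these follow from (\ref{su}), with the determinant fixed by the phase of the free block. For $J_a=J$, properties (i) and (ii) follow from (\ref{block}). In (iii) take $H=u+u^\dagger$. For half-integer $J$ use $\alpha_v=\Theta v$ and $u=\kb{\Theta v}{v}$. For integer $J$ use any unit $\alpha_v\in\cA_v$ and $u=u_{\alpha_vv}$. Property (iv) needs proof only in the paired case, where $\Theta^2=1$ gives
\[
\langle\Theta v|J_iv\rangle=\langle\Theta J_iv|v\rangle=-\langle\Theta v|J_iv\rangle=0 .
\]

\section{Optimal photon emission}

We can now establish the main result.

\medskip\noindent
\emph{The set of matrices $w\sigma$ attainable from $\rho_0$ is exactly $\cR$, for all angular momenta and every initial state $\rho_0$, provided that in the paired case $\rho_0$ has a zero eigenvalue.}
\medskip

In particular this holds for every pure initial state. By section 3 it remains to show that each point of $\cR$ is attainable.

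\medskip
\emph{Isolating one excited state.} Call a map of the pairs $(\rho,S)$ realizable if it is a limit of propagators of (\ref{master}). Products and limits of realizable maps are realizable. By the Trotter product and commutator formulas, conjugation by any element of $G$ is realizable.

Fix a unit vector $v$ with $k_v>0$. Let $\mathcal L_0$ be the generator of (\ref{master}) without the laser, and let $\mathcal U$ be conjugation by $R$, extended by the identity on $\cB\otimes\mathbb C^2$. By the Trotter formula the evolution with the generator
\begin{equation}\label{avg}
\tfrac12\left(\mathcal L_0+\mathcal U^{-1}\mathcal L_0\,\mathcal U\right)+i\Omega[H,\,\cdot\,],\qquad\Omega\ge0,
\end{equation}
is realizable. This is an instance of dynamical decoupling \cite{viola}.

In (\ref{avg}) the operator $W$ is replaced by $W\kb vv$. The damping terms and the total rate of spontaneous return are unchanged. By (ii)--(iv), a state supported on $\cA_v\oplus\mathbb Cv\oplus\mathbb CWv$ stays there. The states $\alpha_v$, $v$, $Wv$ form a non-degenerate $\Lambda$-system, and the rest of $\cA_v$ is not driven. Equations (\ref{SX}) and (\ref{balance}) remain valid, with $x$ parallel to $v$.

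\medskip
\emph{One round.} Suppose that $\rho$ is supported on $\cA$ and, in the paired case, has a zero eigenvalue there. A round consists of three steps.
\begin{enumerate}
\item Using (i), rotate $\rho$ so that it is supported on $\cA_v$ and $\alpha_v$ is an eigenvector with the largest eigenvalue.
\item Apply (\ref{avg}) with a constant $\Omega>0$ for a time $t_1$.
\item Apply (\ref{avg}) with $\Omega=0$ for a time tending to infinity.
\end{enumerate}
An undamped eigenvector of the $\Lambda$-system must have $x=0$, and then $c=0$ by (\ref{x}). For $\Omega>0$ its $\alpha_v$-component vanishes too. So after the round $\rho$ is supported on $\cA_v$, and another round can follow, with any $v$.

The population $\mu$ removed in a round is continuous in $t_1$ and vanishes at $t_1=0$. As $t_1\to\infty$, the passage that starts from $\alpha_v$ at the beginning of the round decays completely. Its weight is at least $\tr\rho/(2J_a+1)$, and at least the fraction $1-r$ of it is removed. Thus for every $\Omega>0$ we can give $\mu$ any value in the interval
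\begin{equation}\label{range}
0\le\mu\le\theta\tr\rho,\qquad\theta=\frac{1-r}{2(2J_a+1)} .
\end{equation}

For any passage $\psi$, the derivative $\dot\psi$ obeys the same equation as $\psi$, apart from a jump of norm at most $\Omega$ at $t_1$. Its initial norm is also at most $\Omega$. Hence $\dot\psi$ is a sum of two solutions, each starting with norm at most $\Omega$. For any solution, $2\kappa\int|\beta|^2dt$ does not exceed the initial squared norm. It follows that
\[
2\kappa k_v\int|\dot x|^2dt\le4\Omega^2 .
\]
The total weight of the passages is at most $1/(1-r)$, and $x(\infty)=0$. By (\ref{balance}) the round therefore adds to the output the matrix
\begin{equation}\label{round}
\mu S_v+O(\Omega^2),
\end{equation}
with an error that is uniform in $\rho$ and $t_1$.

\medskip
\emph{A sequence of rounds.} Any point of $\cR$ is a finite sum $\sum_j\lambda_jS_{v_j}$ with $\lambda_j\ge0$ and $\sum_j\lambda_j\le1$. The attainable set is closed, so we may assume that $\sum_j\lambda_j=1-\delta$ with $\delta>0$.

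For each $j$ in turn, remove exactly the population $\lambda_j$ by rounds with the vector $v_j$. Throughout this process $\tr\rho\ge\delta$. By (\ref{range}), at most $\lceil1/(\theta\delta)\rceil$ rounds are needed for each $j$, whatever the value of $\Omega$. By (\ref{round}) the total output tends to $\sum_j\lambda_jS_{v_j}$ as $\Omega\to0$.

Finally, replace the finitely many realizable maps by true propagators close to them. Since the evolution does not increase trace distances, the errors at most add up, and they do not grow after the laser is switched off. This proves the result.

\medskip
\emph{The condition in the paired case cannot be dropped.} Let $J_a=J$ be an integer, and let $J_b=J$ or $J-1$. Assume that $\gamma>0$, $r=0$, and that $\rho_0$ has full rank. We show that the point $w_{\max}\kb ee$ of $\cR$ with circular $e$ is not attainable.

Suppose that a sequence of outputs tends to this point. Choose a basis in which $\Theta$ is complex conjugation, so that $u$ and $u^\dagger$ are antisymmetric matrices. Let $\mathsf a,\mathsf c,\mathsf x$ be the square matrices whose columns are the amplitudes $\alpha,c,x$ of the passages starting from the basis vectors. We use the Hilbert--Schmidt norm. The sign $\approx$ will mean equality up to terms that tend to zero in $L^2(0,\infty)$ along the sequence.

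By section 4, the maximum in (\ref{wmax}) is reached at a single Zeeman state $v$, and $Kv=kv$. The matrices $X$ are bounded because $\eps>0$, so $X\to\kb vv/(k+\eps)$. Since $\rho_0$ has full rank, this limit and (\ref{balance}) give $\mathsf x\approx\kb vv\,\mathsf x$ and $\dot{\mathsf x}\approx0$. From $\|\mathsf x(t)\|^2\le2\|\mathsf x\|_{L^2}\|\dot{\mathsf x}\|_{L^2}$ we see that $\mathsf x\to0$ uniformly in $t$. From (\ref{x}),
\[
\mathsf x\approx ig\,\mathsf c/\kappa,\qquad \mathsf c\approx vf^T,\quad\text{where } f^T=v^\dagger\mathsf c .
\]

Consider $\mathsf b=\mathsf a^T\mathsf c+\mathsf c^T\mathsf a$. The laser terms cancel in its derivative by antisymmetry, and so
\[
\dot{\mathsf b}\approx-(\gamma+i\Delta+g^2k/\kappa)\,\mathsf b,\qquad\mathsf b(0)=0 .
\]
Hence $\mathsf b\approx0$. On the other hand, $\mathsf b\approx yf^T+fy^T$ with $y=\mathsf a^Tv$, and the norm of the last matrix is at least $|y||f|$. Therefore $|y||f|\approx0$.

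The conservation of probability reads
\[
\mathsf a^\dagger\mathsf a=1-\mathsf c^\dagger\mathsf c-\mathsf x^\dagger K\mathsf x-N(t),\qquad
N(t)=\int_0^t(2\gamma\,\mathsf c^\dagger\mathsf c+2\kappa\,\mathsf x^\dagger K\mathsf x)\,dt' .
\]
Since $\tr N(\infty)\ge\tr\rho_0N(\infty)\to1$, far enough along the sequence there is a time $t_*$ with $\tr N(t_*)=1/4$. We may also assume that $\|\mathsf x\|\le\min(1/2,\,g/4\kappa)$ at all times.

At the times $t\le t_*$ with $\|\mathsf c\|\le1/2$ we have $\mathsf a^\dagger\mathsf a\ge1/4$, so $|y|\ge1/2$. At the times with $\|\mathsf c\|>1/2$, equation (\ref{x}) gives $\|\mathsf c\|\le2\|\dot{\mathsf x}\|/g$. The integral of $\|\mathsf c\|^2$ over each of these two sets thus tends to zero. So does the integral of $\|\mathsf x\|^2$ over $[0,t_*]$. Then $\tr N(t_*)\to0$, which is a contradiction.

\section{Constant driving polarization}

The pulse sequences of section 6 are long, and their individual pulses are short and strong. If the atom can be prepared in a chosen pure state, simpler protocols are available. They rest on the following fact: \emph{for each $y\in\cC$ there are a unit vector $\alpha\in\cA$ and an operator $u=\boldsymbol\Omega\cdot\mathbf d_a$ such that}
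\begin{equation}\label{factor}
u^\dagger\alpha=y,\qquad|\boldsymbol\Omega|\le\mathrm{const}\,|y| .
\end{equation}

For $J_a=J+1$ the operator $u_0^\dagger$ is onto. For $J_a=J-1$ the operator $u^\dagger$ is multiplication by an arbitrary quadratic form. The binary form $y$ has a quadratic factor, and (\ref{bomb}) gives the estimate. For $J_a=J$ the overlap of $y$ with a spin coherent state is a binary form in the spinor, so it has a zero. Thus $y$ is orthogonal to the state $m=-J$ along some axis, and it lies in the range of the raising operator for that axis. The singular values of this operator do not depend on the axis, which gives the estimate.

\medskip
\emph{A weak stationary field.} Let $r=0$, and allow a constant Hermitian coupling $h$ among the sublevels of $a$, so that $\dot\alpha=iuc+ih\alpha$. Fix $v$ with $k_v>0$. For small $\lambda>0$ we seek a solution proportional to $e^{-\lambda t}$, with the initial values
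\[
|\alpha|=1,\qquad c=s(\kappa-\lambda)v,\qquad x=igsv,\qquad s>0 .
\]
Equation (\ref{x}) holds. The equation for $c$ becomes
\[
iu^\dagger\alpha=s\left[(\gamma+i\Delta-\lambda)(\kappa-\lambda)+g^2K\right]v,
\]
and it is solved by (\ref{factor}). The equation $ih\alpha=-\lambda\alpha-iuc$ has a Hermitian solution $h$ if and only if $\mathrm{Re}\,\langle\alpha|\lambda\alpha+iuc\rangle=0$, that is,
\[
\lambda=s^2(\kappa-\lambda)\left[(\gamma-\lambda)(\kappa-\lambda)+g^2k_v\right].
\]
This fixes $s$, and we may take $u=O(\sqrt\lambda)$ and $h=O(\lambda)$.

The output of this solution is $\eta\,(\kappa g^2s^2/\lambda)\,\Phi(\kb vv)$, which tends to $S_v$ as $\lambda\to0$. Its initial value differs from the ground state $\alpha$ by $O(\sqrt\lambda)$, so the output from $\alpha$ has the same limit. Every non-zero extreme point of $\cR$ is thus approached with arbitrarily weak constant fields, and the photon has an exponential wave packet.

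\medskip
\emph{Adiabatic passage.} Consider the lossless model of \cite{resh}. We leave aside $(J_b,J)=(0,1)$, the only case in which $K$ is singular. In our notation, the result of \cite{resh} says that the one-photon part of the final state is $U\rho_0U^\dagger$, where
\[
U=WK^{-1}u^\dagger M^{-1/2},\qquad M=uK^{-1}u^\dagger,
\]
and $M$ is inverted on its range.

Given $v$, choose $u$ and $\alpha'$ with $u^\dagger\alpha'=Kv$ by (\ref{factor}). Prepare the atom in the state
\begin{equation}\label{init}
\alpha=k_v^{-1/2}M^{1/2}\alpha' .
\end{equation}
Then $|\alpha|=1$ and $U\alpha=k_v^{-1/2}Wv$, so $w=1$ and $\sigma=\Phi(\kb vv)/k_v$. In particular, ordinary STIRAP gives $w=P=1$ for every polarization with $D_e\ne\{0\}$, whatever the value of $J_a$.

\section{Discussion}

Under the hypothesis of section 6, the greatest probability of a fully polarized photon is $\eta k/(k+\eps)$. The effect of degeneracy on (\ref{goto}) is to replace $C$ by $kC$, with the following values of $k$.

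\begin{center}
\begin{tabular}{l|ccc}
cavity transition & linear & elliptical & circular\\ \hline
$J_b=0$, $J=1$ & $1$ & $1$ & $1$\\
$J_b=J-1$, $J>1$ & $1/2$ & Eq.~(\ref{k1}) & $1$\\
$J_b=J$, integer & $1/2$ & Eq.~(\ref{k3}) & $1/(J+1)$\\
$J_b=J$, half-integer & impossible & impossible & $1/(J+1)$\\
$J_b=J+1$ & impossible & impossible & impossible
\end{tabular}
\end{center}

In the last row the limit (\ref{Pmax}) is sharp. It equals $1/2$, $5/7$ and $7/8$ for $J=1/2$, $1$ and $2$, at any cooperativity.

The $^{85}$Rb experiments \cite{hennrich,kuhn} used $J_a=J_c=3$, $J_b=2$. For this scheme the best deterministic result reported in \cite{resh} is $P=0.80$. Let us take a $\pi$-polarized laser, $u\propto J_z$, and the dark state $v\propto v_+^{(6)}$ from (\ref{cat}). Then (\ref{init}) gives $\alpha_m\propto\mathrm{sign}(m)\sqrt{K_m}\,v_m$, that is,
\[
\alpha\propto|3\rangle+\sqrt7\,\tau|1\rangle-\sqrt7\,\tau^2|-1\rangle-\tau^3|-3\rangle .
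\]
STIRAP converts this state into the product
\[
\left(|2\rangle+\sqrt6\,\tau|0\rangle+\tau^2|-2\rangle\right)\otimes(e_{+1}+\tau e_{-1}),
\]
where $e_{\pm1}$ are the circular basis vectors. So any polarization is emitted with $w=P=1$ in the lossless model. With losses, the optimum is (\ref{wmax}) with
\[
k=\frac{(1+\chi^2)(1+\chi^4)}{2(1+\chi^6)} .
\]
This scheme is paired. For $r=0$ and $\gamma>0$, its optimum for circular polarization cannot be approached from the equilibrium state.

The $^{87}$Rb experiment \cite{wilk2} used $J_a=2$, $J_b=J_c=1$. It is known that, without losses, superpositions of $m_a=\pm1$ give fully polarized photons in this scheme \cite{specht,popov}. Here the whole set $\cR$ can be written down. In the Cartesian basis of $\cC$ we have $|d_ev|^2=\frac12|e^*\times v|^2$. Hence
\[
\Phi(X)=\tfrac12(X_{zz}\,1+Y),
\]
where $Y$ runs over all positive semidefinite $2\times2$ matrices and $\tr Y=X_{xx}+X_{yy}$. For a given $w\sigma$ we get $\tr X=2w/\eta-X_{zz}$, and the greatest possible $X_{zz}$ is $(1-P)w/\eta$. So the pair $(w,\sigma)$ is attainable if and only if
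\begin{equation}\label{rb87}
w\le\frac{\eta}{1+\eps(1+P)} .
\end{equation}
This holds for every initial state, including the equilibrium state and the state $m_a=0$. For the latter, \cite{resh} found $w=0.25$ at $P=1$, whereas (\ref{rb87}) gives $w=1$ in the lossless limit.

These results have some limitations. For a mixed initial state, or after re-excitation, a photon of pure polarization need not occupy a single temporal mode. The limits in section 6 are taken within the three-level rotating-wave model, while in a real atom the pulse bandwidth is restricted by the neighbouring levels. Finally, the bound (\ref{region}) assumes that the level $b$ and the two cavity modes are degenerate. It does not apply to sources that rely on a Zeeman splitting of $b$ or on a birefringent cavity.

\section{Conclusions}

The emission probabilities and polarization matrices that a degenerate $\Lambda$-type atom can produce in a lossy two-mode cavity form the convex set (\ref{region}). This set is fixed by $J_b$, $J_c$ and the two loss parameters $\eta$ and $\eps$. The laser alone attains it from every pure initial state, and from every mixed state unless $J_a=J_c$ is an integer and the state has full rank. In that remaining case (\ref{region}) is still an upper bound, it can be strict, and the exact set has not been determined.

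Full polarization of any ellipticity is possible for $J_b=J_c-1$ and for integer $J_b=J_c$. For half-integer $J_b=J_c$ only circular polarization can be pure. The optimal probabilities are given by (\ref{wmax}) with (\ref{k1})--(\ref{k3}). For $J_b=J_c+1$ the degree of polarization has the sharp limit (\ref{Pmax}). Both rubidium schemes of \cite{resh} admit deterministic emission of any pure polarization in the lossless limit. For the $^{87}$Rb scheme, the exact trade-off between efficiency and polarization is (\ref{rb87}).

\end{document}
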